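\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,mathtools,enumitem,geometry}
\setenumerate{label=\textnormal{(\arabic*)}}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ot}{\otimes}
\newcommand{\ep}{\epsilon}
\newcommand{\ov}{\overline}
\newcommand{\bg}{\bar{\gamma}}
\newcommand{\sh}{\mathbin{\#}}

\begin{document}

\title[Cleft extensions and weak crossed products]{Cleft extensions and weak crossed products:\\ a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a weak Hopf algebra in a symmetric monoidal category with split idempotents. We give a short, self-contained proof of the equivalence between $H$-cleft extensions of an algebra $A$ and crossed products of $A$ by $H$ with invertible cocycle. The version stated by Guccione, Guccione and Valqui also requires $A$ to be a weak $H$-module algebra. We show that this version is false as stated, and we determine exactly which cleft extensions it covers.
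\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

For a Hopf algebra, cleft extensions are the same as crossed products with invertible cocycle, by the work of Doi and Takeuchi \cite{DT} and of Blattner and Montgomery \cite{BM}. Cocommutative weak Hopf algebras were treated in \cite{AFG}. Guccione, Guccione and Valqui \cite{GGV} consider an arbitrary weak Hopf algebra $H$ in a symmetric category. Their main theorem, stated in their closing remark, asserts that the category of $H$-cleft extensions of $A$ is equivalent to the category of unitary crossed products of $A$ by $H$ in which the cocycle is invertible and $A$ is a weak $H$-module algebra.

\emph{With the definitions of \cite{GGV}, this assertion is false.} We exhibit an eight-dimensional weak Hopf algebra for which the first category is nonempty and the second one is empty. The axiom at fault is $h\cdot(k\cdot 1)=hk\cdot 1$, which a cleft extension need not satisfy. We therefore do not prove the literal statement. We prove the following, in the full categorical generality of \cite{GGV}.
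\begin{itemize}
\item[--] Crossed products with invertible cocycle are cleft. This contains \cite[Theorem~5.21]{GGV} with no additional hypothesis, and a left inverse of the cocycle suffices.
\item[--] If the crossed products of \cite{GGV} are kept, they correspond exactly to the extensions having a cleaving map $\gamma$ with $\gamma(hz)=\gamma(h)\gamma(z)$ for $z$ in the target subalgebra $H^L$. This condition is automatic when $H$ is cocommutative.
\item[--] If all the cleft extensions of \cite{GGV} are kept, the equivalence holds once the faulty axiom is dropped and invertibility is read as in \cite{BB}.
\end{itemize}
As in \cite{GGV}, the passage from extensions to crossed products needs no antipode.

The laborious part of \cite{GGV} is the proof that $\gamma(h)=1\sh h$ is invertible. The formula of \cite{BM} gives a left convolution inverse $\theta$ of $\gamma$ at once. In \cite{BM} and \cite{GGV}, the product $\gamma*\theta$ is then computed by means of the cocycle identity, and in \cite{GGV} this occupies most of Section~5. We never compute this product. It is coinvariant, so it takes values in $A$, and it satisfies $(\gamma*\theta)*\gamma=\gamma$. Comparing coefficients in $A$ finishes the argument. For the converse, a single identity shows that both the projection onto $A$ and the inverse cocycle are coinvariant. We use no regular maps on $H^{\ot 3}$, no entwining structures, no theory of preunits and no Galois maps. Nothing is quoted except the elementary identities of Subsection~\ref{sub:wha}.

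Several ingredients come from earlier work. The formulas for the action, the cocycle and its inverse, and the passage through normal bases, go back to \cite{DT}. The weak crossed product is that of \cite{FGR,Ra}, and Lemma~\ref{key} is a form of the identity used to define weak cleft extensions in \cite{AFGR}. The closest correct results are those on Hopf algebroids of B\"ohm and Brzezi\'nski \cite{BB} and of Han and Schauenburg \cite{HS}, which are formulated over a ground ring or field, with tensor products over the base algebra. For vector spaces, Theorem~\ref{main}(1) should be regarded as a weak Hopf algebra form of the theorem of \cite{BB}. J.~A. and J.~J. Guccione \cite{GG} showed that the axiom $h\cdot(k\cdot1)=hk\cdot1$ is what separates the crossed products of \cite{GGV} from those of \cite{BB}, and our counterexample uses the weak Hopf algebra of their final example. All references to \cite{GGV} are to its arXiv text; we have not compared it with the journal text.

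The plan is as follows. Section~\ref{sec:prel} fixes notation and treats comodule algebras. Section~\ref{sec:cross} constructs crossed products and identifies them with extensions having a normal basis. Sections~\ref{sec:tocleft} and~\ref{sec:fromcleft} prove the two implications, which are combined in Theorem~\ref{main}. Section~\ref{sec:example} contains the counterexample.

\section{Preliminaries}\label{sec:prel}

We work in a strict symmetric monoidal category in which idempotents split. Algebras, coalgebras and comodules are (co)associative and (co)unitary. We write $\Delta(h)=h_1\ot h_2$ and $\delta(x)=x_0\ot x_1$, and $*$ denotes convolution.

This notation does not presuppose that objects have elements. Each variable names an input of a morphism, and each of its Sweedler components is used exactly once on each side of a formula. So a formula is an equality of morphisms, in which reordering of variables stands for the symmetry. An expression \emph{lies in} the image of an idempotent if it is fixed by that idempotent.

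\subsection{Weak Hopf algebras}\label{sub:wha}

A \emph{weak bialgebra} is an algebra and coalgebra $H$ such that $\Delta(hk)=\Delta(h)\Delta(k)$,
\begin{gather*}
\ep(hkl)=\ep(hk_1)\ep(k_2l)=\ep(hk_2)\ep(k_1l),\\
1_1\ot1_2\ot1_3=1_1\ot1_21_{1'}\ot1_{2'}=1_1\ot1_{1'}1_2\ot1_{2'}.
\end{gather*}
It has four unit-preserving idempotent endomorphisms,
$$
\Pi^L(h)=\ep(1_1h)1_2,\quad \Pi^R(h)=1_1\ep(h1_2),\quad \ov\Pi^L(h)=1_1\ep(1_2h),\quad \ov\Pi^R(h)=\ep(h1_1)1_2 .
$$
We abbreviate $h^L\coloneqq\Pi^L(h)$ and $h^R\coloneqq\Pi^R(h)$, and we let $H^L$ and $H^R$ be the images of $\Pi^L$ and $\Pi^R$. For $z$ in $H^L$ and $y$ in $H^R$, the following identities hold \cite{BNS,CG}:
\begin{gather}
\Delta(1)=1_1^R\ot1_2^L,\qquad h_1^R\ot h_2=1_1\ot h1_2,\label{W1}\\
\begin{aligned}
\Delta(zh)&=zh_1\ot h_2,&\qquad \Delta(hz)&=h_1z\ot h_2,\\
\Delta(yh)&=h_1\ot yh_2,& \Delta(hy)&=h_1\ot h_2y,
\end{aligned}\label{W2}\\
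(hk)^L=(hk^L)^L,\qquad (hk)^R=(h^Rk)^R,\label{W3}\\
\ov\Pi^R\circ\Pi^L=\Pi^L,\qquad \Pi^L\circ\ov\Pi^L=\Pi^L,\qquad \Pi^R\circ\ov\Pi^L=\ov\Pi^L.\label{W4}
\end{gather}
A \emph{weak Hopf algebra} is a weak bialgebra with a map $S\colon H\to H$ such that $h_1S(h_2)=h^L$, $S(h_1)h_2=h^R$ and $S(h_1)h_2S(h_3)=S(h)$. Then $\Delta(S(h))=S(h_2)\ot S(h_1)$ \cite{BNS}. The usual proofs of these facts are Sweedler computations, so they are valid in our setting. From now on $H$ is a weak bialgebra with multiplication $\mu$, and $A$ is an algebra.

\subsection{Comodule algebras and cleft extensions}

A \emph{comodule algebra} is an algebra and right $H$-comodule $E$ such that $\delta(xx')=\delta(x)\delta(x')$ and $\delta(1)=1_{[0]}\ot1_{[1]}$ lies in $E\ot H^L$. The algebra $H$ is an example. A map $a$ with codomain $E$ is \emph{coinvariant} if $\delta(a)$ lies in $E\ot H^L$. A \emph{total integral} is a colinear map $\gamma\colon H\to E$ with $\gamma(1)=1$. It satisfies $\delta(1)=\gamma(1_1)\ot1_2$. We set $\gamma^L\coloneqq\gamma\circ\Pi^L$ and $\gamma^R\coloneqq\gamma\circ\Pi^R$.

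\begin{lemma}\label{basic}
Let $E$ be a comodule algebra.
\begin{enumerate}
\item $\delta(1)(x\ot1)=x_0\ot x_1^L$ and $(x\ot1)\delta(1)=x_0\ot\ov\Pi^R(x_1)$.
\item A map $a$ is coinvariant if and only if $\delta(a)=(a\ot1)\delta(1)$. In this case we also have $\delta(a)=\delta(1)(a\ot1)$, and hence $\delta(ax)=ax_0\ot x_1$ and $\delta(xa)=x_0a\ot x_1$.
\item If $\gamma$ is a total integral and $y$ lies in $H^R$, then
$$
\gamma(y)\gamma(h)=\gamma(yh),\qquad \gamma(h)\gamma(y)=\gamma(hy)\qquad\text{and}\qquad x_0\gamma(x_1^R)=x.
$$
In particular, $\gamma*\gamma^R=\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{W2},
$$
\delta(1_{[0]})\ot1_{[1]}=1_{[0]}\ot1_11_{[1]}\ot1_2=1_{[0]}\ot1_{[1]}1_1\ot1_2.
$$
Multiplying by $\delta(x)\ot1$ on the right and on the left, we obtain
$$
\delta(1_{[0]}x)\ot1_{[1]}=x_0\ot1_1x_1\ot1_2\qquad\text{and}\qquad \delta(x1_{[0]})\ot1_{[1]}=x_0\ot x_11_1\ot1_2 .
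$$
Now apply $\ep$ to the middle factor.

(2) If $a$ is coinvariant, both formulas for $\delta(a)$ follow from (1) and \eqref{W4}. Conversely, $(a\ot1)\delta(1)$ always lies in $E\ot H^L$.

(3) Item (1), applied to $E$ and to $H$, gives
\begin{align*}
\gamma(1_1)\gamma(h)\ot1_2&=\gamma(h_1)\ot h_2^L=\gamma(1_1h)\ot1_2,\\
\gamma(h)\gamma(1_1)\ot1_2&=\gamma(h_1)\ot\ov\Pi^R(h_2)=\gamma(h1_1)\ot1_2.
\end{align*}
Applying $\ep(k\,-)$ to the last factor yields the first two equalities for $y=k^R$. Finally, $x_0\gamma(x_1^R)=x_01_{[0]}\ep(x_11_{[1]})=x$.
\end{proof}

\begin{definition}[{\cite[Subsection~2.2]{GGV}}]\label{def:cleft}
An \emph{extension} of $A$ is a comodule algebra $E$ with an algebra morphism $\jmath\colon A\to E$ that is an equalizer of $\delta$ and $(E\ot\Pi^L)\circ\delta$. A \emph{morphism of extensions} is a colinear algebra morphism $\Phi$ with $\Phi\circ\jmath=\jmath'$. An extension is \emph{cleft} if it has a \emph{cleaving map}, that is, a total integral $\gamma$ such that $\gamma^L$ factors through $\jmath$ and
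\begin{equation}\label{inv}
\gamma*\bg=\gamma^L,\qquad \bg*\gamma=\gamma^R,\qquad \gamma^R*\bg=\bg
\end{equation}
for some map $\bg\colon H\to E$.
\end{definition}

In an extension we omit the monomorphism $\jmath$ from the notation. Thus a map into $E$ takes values in $A$ precisely when it is coinvariant.

\section{Crossed products and normal bases}\label{sec:cross}

\subsection{Crossed systems}

Given $\rho\colon H\ot A\to A$, we write $h\cdot a\coloneqq\rho(h\ot a)$ and
$$
u(h)\coloneqq h\cdot1,\qquad u_2(h,k)\coloneqq u(hk),\qquad v_2(h,k)\coloneqq h\cdot u(k).
$$

\begin{definition}\label{def:system}
A \emph{crossed system} is a pair of maps $\rho\colon H\ot A\to A$ and $f\colon H\ot H\to A$ such that
\begin{enumerate}[label=\textnormal{(C\arabic*)}]
\item $1\cdot a=a$ and $h\cdot(ab)=(h_1\cdot a)(h_2\cdot b)$,
\item $u(h^Lk)=u(h)u(k)$,
\item $1_1\cdot a\ot1_2=a\,u(1_1)\ot1_2$,
\item $f*u_2=f$ and $f(h,1)=f(1,h)=u(h)$,
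\item $(h_1\cdot(k_1\cdot a))f(h_2,k_2)=f(h_1,k_1)(h_2k_2\cdot a)$,
\item $(h_1\cdot f(k_1,l_1))f(h_2,k_2l_2)=f(h_1,k_1)f(h_2k_2,l)$.
\end{enumerate}
The cocycle $f$ is \emph{invertible} if there is $\bar f\colon H\ot H\to A$ with $\bar f*f=u_2$ and $f*\bar f=v_2$. We say that $A$ is a \emph{weak $H$-module algebra} via $\rho$ if $u_2=v_2$.
\end{definition}

By (C1) we have $u*u=u$. By (C5) with $a=1$ and $f*u_2=f$, we have $v_2*f=f$. Together with (C1), this gives
\begin{equation}\label{absorb}
\bigl(h_1\cdot(b\,u(k_1))\bigr)f(h_2,k_2)=(h_1\cdot b)f(h_2,k)\qquad\text{and}\qquad u(h_1)f(h_2,k)=f(h,k).
\end{equation}

\begin{remark}\label{match}
The crossed systems with $u_2=v_2$ are exactly the data considered in \cite[Sections~4 and~5]{GGV}. There, a weak module algebra is defined by (C1), $u_2=v_2$ and $h^L\cdot a=u(h)a$. These imply (C2), since $u(h^Lk)=h^L\cdot u(k)$. Conversely, (C1), (C2) and \eqref{W2} give
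$$
h^L\cdot a=u(h^L1_1)(1_2\cdot a)=u(h)u(1_1)(1_2\cdot a)=u(h)a.
$$
Conditions (C3)--(C6) are the hypotheses of \cite[Theorem~2.11]{GGV}. The only difference is that $f(h,1)$ and $f(1,h)$ appear there as $(v_2*f)(h,1)$ and $u(1_1)f(1_2,h)$, which are the same maps by the preceding paragraph. When $u_2=v_2$, our notion of invertibility is that of \cite[Definition~5.7]{GGV}.
\end{remark}

\begin{definition}
A \emph{normal basis} of an extension $E$ of $A$ is a pair $(\gamma,p)$, where $\gamma$ is a total integral and $p\colon E\to A$ is a left $A$-linear map such that
\begin{equation}\label{NB}
x=p(x_0)\gamma(x_1)\qquad\text{and}\qquad p(\gamma(h))=\gamma(h^L).
\end{equation}
The maps \emph{associated} with it are $h\cdot a\coloneqq p(\gamma(h)a)$ and $f(h,k)\coloneqq p(\gamma(h)\gamma(k))$.
\end{definition}

Given a crossed system, let $A\times_\rho^fH$ be the image of the idempotent $a\ot h\mapsto a\,u(h_1)\ot h_2$, and let $a\sh h$ be the projection of $a\ot h$ onto it. Then $a\,u(h_1)\sh h_2=a\sh h$, and a formula in $a\sh h$ defines a map whenever it respects this relation.

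\begin{proposition}\label{construction}
The object $E=A\times_\rho^fH$ is an extension of $A$, called the \emph{crossed product}, via
$$
(a\sh h)(b\sh k)=a(h_1\cdot b)f(h_2,k_1)\sh h_3k_2,\qquad \delta(a\sh h)=(a\sh h_1)\ot h_2,\qquad \jmath(a)=a\sh1 .
$$
The maps $\gamma(h)=1\sh h$ and $p(a\sh h)=a\,u(h)$ form a normal basis, whose associated maps are $\rho$ and $f$.
\end{proposition}

\begin{proof}
All these maps are well defined by (C1) and \eqref{absorb}. The product is associative, because
\begin{align*}
\bigl((a\sh h)(b\sh k)\bigr)(c\sh l)
&=a(h_1\cdot b)f(h_2,k_1)(h_3k_2\cdot c)f(h_4k_3,l_1)\sh h_5k_4l_2\\
&=a(h_1\cdot b)(h_2\cdot(k_1\cdot c))(h_3\cdot f(k_2,l_1))f(h_4,k_3l_2)\sh h_5k_4l_3\\
&=(a\sh h)\bigl((b\sh k)(c\sh l)\bigr),
\end{align*}
where the second equality uses (C5) and then (C6), and the third uses (C1).

For $y$ in $H^R$, (C4) and \eqref{W2} give $f(h,yk)=f(h_1,k_1)u(h_2yk_2)=f(hy,k)$. As $1_1$ lies in $H^R$, it follows that
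\begin{align*}
f(h_1,1_1)\ot h_21_2&=f(h_11_1,1)\ot h_21_2=u(h_1)\ot h_2,\\
f(1_1,h_1)\ot1_2h_2&=f(1,1_1h_1)\ot1_2h_2=u(h_1)\ot h_2.
\end{align*}
Hence, using also (C3) and \eqref{absorb} for the second formula,
$$
(a\sh h)(b\sh1)=a(h_1\cdot b)\sh h_2,\qquad (a\sh1)(b\sh k)=ab\,u(1_1)f(1_2,k_1)\sh1_3k_2=ab\sh k.
$$
So $1\sh1$ is a unit, $\jmath$ is an algebra morphism and $p$ is left $A$-linear. Moreover
$$
p(\gamma(h)\jmath(a))=h\cdot a\qquad\text{and}\qquad p(\gamma(h)\gamma(k))=u(h_1)f(h_2,k_1)u(h_3k_2)=f(h,k).
$$

The coaction is multiplicative because $\Delta$ is, and $\delta(\jmath(a))=(a\sh1_1)\ot1_2$ lies in $E\ot H^L$. Thus $E$ is a comodule algebra, $\jmath$ is coinvariant and $\gamma$ is a total integral. The equality $x=\jmath(p(x_0))\gamma(x_1)$ is the relation $a\sh h=a\,u(h_1)\sh h_2$. By \eqref{W2} and (C2),
$$
\gamma(h^L)=u(h^L1_1)\sh1_2=u(h)u(1_1)\sh1_2=\jmath(u(h)).
$$
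This proves \eqref{NB}. Finally, $\jmath$ is an equalizer: it is a monomorphism since $p\circ\jmath=\mathrm{id}$, and each coinvariant $x$ equals $\jmath(p(x_0))\gamma(x_1^L)=\jmath\bigl(p(x_0)u(x_1)\bigr)$.
\end{proof}

\subsection{Extensions with a normal basis}

Let $E$ be any extension with a normal basis $(\gamma,p)$, and let $\rho$ and $f$ be the associated maps. Then $u=p\circ\gamma=\gamma^L$. In particular $p(1)=1$, and so $p(a)=a$. Applying the first equality of \eqref{NB} to $\gamma(h)$, $\gamma(h)a$ and $\gamma(h)\gamma(k)$, we get
\begin{equation}\label{rules}
\gamma=u*\gamma,\qquad \gamma(h)a=(h_1\cdot a)\gamma(h_2),\qquad \gamma(h)\gamma(k)=f(h_1,k_1)\gamma(h_2k_2).
\end{equation}

\begin{proposition}\label{recognition}
The pair $(\rho,f)$ is a crossed system, and $a\sh h\mapsto a\gamma(h)$ is an isomorphism of extensions $A\times_\rho^fH\to E$. Moreover, $A$ is a weak $H$-module algebra via $\rho$ if and only if
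\begin{equation}\label{R}
\gamma(hk^L)=\gamma(h)\gamma(k^L).\tag{R}
\end{equation}
\end{proposition}

\begin{proof}
Clearly $1\cdot a=a$ and $f(h,1)=f(1,h)=u(h)$. Applying $p$ to the last equality of \eqref{rules} gives $f=f*u_2$. Now expand each of the products
$$
\gamma(h)\,a\,b,\qquad \gamma(h)\gamma(k)\,a,\qquad \gamma(h)\gamma(k)\gamma(l)
$$
in its two bracketings by means of \eqref{rules}, and apply $p$. The resulting equalities are the second half of (C1), (C5) and (C6), respectively. By Lemma~\ref{basic}(2), we have $\gamma(1_1)a\ot1_2=a\gamma(1_1)\ot1_2$, and applying $p\ot H$ gives (C3).

For (C2), put $y=\ov\Pi^L(k)$. By \eqref{W4}, $y$ lies in $H^R$ and $y^L=k^L$. Therefore
$$
u(h^Lk)=u(h^Ly)=p\bigl(\gamma(h^L)\gamma(y)\bigr)=u(h)u(y)=u(h)u(k),
$$
where the first equality uses $u=\gamma^L$ and \eqref{W3}, the second uses Lemma~\ref{basic}(3), and the third uses the $A$-linearity of $p$.

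The map $a\sh h\mapsto a\gamma(h)$ is well defined and multiplicative by \eqref{rules}. It is colinear and sends $a\sh1$ to $a$. By \eqref{NB}, its inverse is $x\mapsto p(x_0)\sh x_1$.

If \eqref{R} holds, then $h\cdot u(k)=p(\gamma(h)\gamma(k^L))=u(hk^L)=u(hk)$. Conversely, if $u_2=v_2$, then \eqref{rules}, \eqref{W3} and \eqref{W2} give
$$
\gamma(h)\gamma(k^L)=(h_1\cdot u(k))\gamma(h_2)=u(h_1k^L)\gamma(h_2)=(u*\gamma)(hk^L)=\gamma(hk^L).\qedhere
$$
\end{proof}

\section{An invertible cocycle makes the crossed product cleft}\label{sec:tocleft}

\begin{theorem}\label{tocleft}
Let $H$ be a weak Hopf algebra and let $(\rho,f)$ be a crossed system such that $\bar f*f=u_2$ for some $\bar f\colon H\ot H\to A$. Then $\gamma(h)=1\sh h$ is a cleaving map of $A\times_\rho^fH$.
\end{theorem}

\begin{proof}
By Proposition~\ref{construction}, $\gamma$ is a total integral, $\gamma^L=u$ takes values in $A$, and \eqref{rules} holds. Hence
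$$
\bar f(h_1,k_1)\gamma(h_2)\gamma(k_2)=u(h_1k_1)\gamma(h_2k_2)=\gamma(hk).
$$
Evaluating this on $S(h_1)\ot h_2$, we find that
$$
\theta*\gamma=\gamma^R,\qquad\text{where}\quad\theta(h)\coloneqq\bar f(S(h_2),h_3)\,\gamma(S(h_1)).
$$
Put $e\coloneqq\gamma*\theta$. Lemma~\ref{basic}(2) gives $\delta(\theta(h))=\theta(h_2)\ot S(h_1)$, so that
$$
\delta(e(h))=\gamma(h_1)\theta(h_4)\ot h_2S(h_3)=\gamma(h_1)\theta(h_3)\ot h_2^L .
$$
Thus $e$ is coinvariant, and it takes values in $A$. By Lemma~\ref{basic}(3), $e*\gamma=\gamma*\gamma^R=\gamma$. Applying the $A$-linear map $p$, we obtain $e*u=u$. Consequently $\bg\coloneqq\theta*u$ satisfies
$$
\gamma*\bg=e*u=\gamma^L,\qquad \bg*\gamma=\theta*\gamma=\gamma^R,\qquad \gamma^R*\bg=\bg*\gamma*\bg=\theta*u*u=\bg.\qedhere
$$
\end{proof}

\section{A cleft extension is a crossed product with invertible cocycle}\label{sec:fromcleft}

Here $H$ is again a weak bialgebra. Let $E$ be a cleft extension of $A$, with $\gamma$ and $\bg$ as in Definition~\ref{def:cleft}.

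\begin{lemma}\label{key}
In the algebra $E\ot H$ we have $(1\ot h_1)\,\delta(\bg(h_2))=(\bg(h)\ot1)\,\delta(1)$.
\end{lemma}

\begin{proof}
We bracket $(\bg(h_1)\ot1)\,\delta(\gamma(h_2))\,\delta(\bg(h_3))$ in two ways. By \eqref{inv} and \eqref{W1},
$$
(\bg(h_1)\ot1)\,\delta(\gamma(h_2))=\gamma(h_1^R)\ot h_2=(1\ot h)\,\delta(1),
$$
so the first bracketing gives the left side. Since $\gamma*\bg=\gamma^L$ is coinvariant, the second one gives $\bigl((\bg*\gamma*\bg)(h)\ot1\bigr)\delta(1)$, which is the right side by \eqref{inv}.
\end{proof}

\begin{theorem}\label{fromcleft}
The formulas
$$
h\cdot a=\gamma(h_1)\,a\,\bg(h_2)\qquad\text{and}\qquad f(h,k)=\gamma(h_1)\gamma(k_1)\bg(h_2k_2)
$$
define a crossed system with invertible cocycle, and $E\simeq A\times_\rho^fH$ as extensions. The algebra $A$ is a weak $H$-module algebra via $\rho$ if and only if $\gamma$ satisfies \eqref{R}.
\end{theorem}

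\begin{proof}
Put $p(x)\coloneqq x_0\bg(x_1)$. By Lemma~\ref{key},
$$
\delta(p(x))=(x_0\ot x_1)\,\delta(\bg(x_2))=(p(x)\ot1)\,\delta(1),
$$
so $p$ takes values in $A$. By Lemma~\ref{basic}, $p$ is left $A$-linear and $p(x_0)\gamma(x_1)=x_0\gamma(x_1^R)=x$. Also $p\circ\gamma=\gamma*\bg=\gamma^L$. Hence $(\gamma,p)$ is a normal basis, and its associated maps are those of the statement. In view of Proposition~\ref{recognition}, it only remains to invert $f$.

Consider the following maps from $H\ot H$ to $E$:
$$
m\coloneqq\gamma\circ\mu,\qquad \bar m\coloneqq\bg\circ\mu,\qquad g(h,k)\coloneqq\gamma(h)\gamma(k),\qquad \bar g(h,k)\coloneqq\bg(k)\bg(h).
$$
We have $f=g*\bar m$ by definition and $g=f*m$ by \eqref{rules}. Since $\mu$ is comultiplicative, $m*\bar m=u_2$ and $m*(\gamma^R\circ\mu)=m$. Furthermore,
\begin{align*}
(g*\bar g)(h,k)&=\gamma(h_1)u(k)\bg(h_2)=v_2(h,k),\\
(\bar g*g)(h,k)&=\bg(k_1)\gamma(h^R)\gamma(k_2)=\bg(k_1)\gamma(h^Rk_2)=\gamma^R(h^Rk)=\gamma^R(hk),
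\end{align*}
where the last three equalities use Lemma~\ref{basic}(3), \eqref{W2} and \eqref{W3}, in this order. So $\bar f\coloneqq m*\bar g$ satisfies
$$
f*\bar f=g*\bar g=v_2\qquad\text{and}\qquad \bar f*f=m*(\gamma^R\circ\mu)*\bar m=u_2 .
$$
Finally, $\bar f$ takes values in $A$, because two applications of Lemma~\ref{key} give
\begin{align*}
\delta(\bar f(h,k))&=(\gamma(h_1k_1)\ot h_2k_2)\,\delta(\bg(k_3))\,\delta(\bg(h_3))\\
&=(\gamma(h_1k_1)\bg(k_2)\ot h_2)\,\delta(\bg(h_3))=(\bar f(h,k)\ot1)\,\delta(1).\qedhere
\end{align*}
\end{proof}

Crossed products form a category, whose morphisms are the left $A$-linear, $H$-colinear algebra morphisms.

\begin{theorem}\label{main}
Let $H$ be a weak Hopf algebra. The functor that regards a crossed product as an extension of $A$ gives equivalences of categories
\begin{enumerate}
\item from the crossed products with invertible cocycle to the cleft extensions;
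\item from the crossed products with invertible cocycle in which $A$ is a weak $H$-module algebra to the extensions having a cleaving map that satisfies \eqref{R}.
\end{enumerate}
If $H^L$ lies in $H^R$, for instance if $H$ is cocommutative, then every cleaving map satisfies \eqref{R}.
\end{theorem}

\begin{proof}
The functors take values in the stated categories by Theorem~\ref{tocleft} and Propositions~\ref{construction} and~\ref{recognition}. They are fully faithful, since an algebra morphism $\Phi$ is left $A$-linear exactly when $\Phi\circ\jmath=\jmath'$. They are essentially surjective by Theorem~\ref{fromcleft}. The last assertion follows from Lemma~\ref{basic}(3); note that $\Pi^L=\ov\Pi^L$ takes values in $H^R$ when $H$ is cocommutative.
\end{proof}

\begin{remark}
It makes no difference if only isomorphisms are admitted as morphisms. Indeed, let $\Phi\colon E\to E'$ be a morphism of extensions and let $\gamma$ be a cleaving map of $E$. Then $\Phi\circ\gamma$ is a cleaving map of $E'$ with inverse $\Phi\circ\bg$, and the corresponding projections satisfy $p'\circ\Phi=p$. By \eqref{NB}, the map $x\mapsto p'(x_0)\gamma(x_1)$ is inverse to $\Phi$.
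\end{remark}

\section{The condition on the cleaving map cannot be dropped}\label{sec:example}

We now work with vector spaces over an arbitrary field $\Bbbk$. We write $[P]$ for $1$ or $0$ according as $P$ is true or false. Let $G$ be the group of permutations of $\{0,1\}$. It acts on the weak Hopf algebra of functions on the groupoid $\{0,1\}\times\{0,1\}$, and we let $H$ be the skew group algebra. Explicitly, $H$ has basis $e_{rs}\sigma$, with $r,s\in\{0,1\}$ and $\sigma\in G$. The $e_{rs}$ are orthogonal idempotents with sum $1$, $\sigma e_{rs}=e_{\sigma(r)\sigma(s)}\sigma$, and
$$
\Delta(e_{rs}\sigma)=\sum_te_{rt}\sigma\ot e_{ts}\sigma,\qquad \ep(e_{rs}\sigma)=[r=s],\qquad S(e_{rs}\sigma)=\sigma^{-1}e_{sr}.
$$
This is the weak Hopf algebra of the final example of \cite{GG}. With $\lambda_r\coloneqq\sum_te_{rt}$ and $\pi_s\coloneqq\sum_te_{ts}$, we have
$$
\Delta(1)=\sum_t\pi_t\ot\lambda_t,\qquad (e_{rs}\sigma)^L=[r=s]\,\lambda_r,\qquad (e_{rs}\sigma)^R=[r=s]\,\sigma^{-1}\pi_r\sigma .
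$$

\begin{proposition}\label{counter}
The algebra $A=\Bbbk$ has an $H$-cleft extension, but it has no structure of weak $H$-module algebra.
\end{proposition}

\begin{proof}
Let $E$ be the subalgebra of $H$ spanned by the $\pi_s\sigma$. Since $\Delta(\pi_s\sigma)=\sum_t\pi_t\sigma\ot e_{ts}\sigma$, it is a comodule algebra via $\Delta$. If $x\in E$ is coinvariant, then $x=\ep(x_1)x_2$ belongs to $E\cap H^L=\Bbbk1$. So $E$ is an extension of $\Bbbk$. Define
$$
\gamma(e_{rs}\sigma)\coloneqq[r=0]\,\pi_s\sigma\qquad\text{and}\qquad\bg(e_{rs}\sigma)\coloneqq[s=0]\,\sigma^{-1}\pi_r .
$$
The map $\gamma$ is colinear and restricts to the identity of $E$, so it is a total integral. The map $\gamma^L(e_{rs}\sigma)=[r=s=0]\,1$ takes values in $\Bbbk1$. Moreover,
\begin{align*}
(\gamma*\bg)(e_{rs}\sigma)&=[r=0][s=0]\sum_t\pi_t\sigma\sigma^{-1}\pi_t=\gamma^L(e_{rs}\sigma),\\
(\bg*\gamma)(e_{rs}\sigma)&=\sigma^{-1}\pi_r\pi_s\sigma=\gamma^R(e_{rs}\sigma),\\
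(\gamma^R*\bg)(e_{rs}\sigma)&=[s=0]\,\sigma^{-1}\pi_r\sigma\sigma^{-1}\pi_r=\bg(e_{rs}\sigma).
\end{align*}
Thus $E$ is cleft.

Suppose that $\Bbbk$ is a weak $H$-module algebra. Then $u(1)=1$ and $u(hk)=h\cdot u(k)=u(h)u(k)$, so $u\colon H\to\Bbbk$ is an algebra morphism. The idempotents $\pi_0$ and $\pi_1$ are conjugate in $H$, so $u(\pi_0)=u(\pi_1)$. They are orthogonal, so this common value is $0$. This contradicts $\pi_0+\pi_1=1$.
\end{proof}

\begin{remark}
Proposition~\ref{counter} contradicts the last theorem and the closing remark of \cite{GGV}. The gap lies in the proof, in Section~6 of that paper, that $A$ is a weak $H$-module algebra. That proof invokes \eqref{R} through \cite[Proposition~2.22(1)]{GGV}, which rests on \cite[Proposition~2.8]{GGV}. The hypothesis of the latter follows from $u_2*f=f$, but the crossed product axioms only provide $v_2*f=f$, and $u_2=v_2$ is the equality being proved. Theorem~\ref{main}(2) shows that \eqref{R} is exactly the missing hypothesis.
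\end{remark}

\begin{thebibliography}{99}

\bibitem{AFG} J. N. Alonso \'Alvarez, J. M. Fern\'andez Vilaboa and R. Gonz\'alez Rodr\'iguez, \emph{Integrals and crossed products over weak Hopf algebras}, arXiv:1207.5363.

\bibitem{AFGR} J. N. Alonso \'Alvarez, J. M. Fern\'andez Vilaboa, R. Gonz\'alez Rodr\'iguez and A. B. Rodr\'iguez Raposo, \emph{Weak $C$-cleft extensions, weak entwining structures and weak Hopf algebras}, J. Algebra \textbf{284} (2005), 679--704.

\bibitem{BM} R. J. Blattner and S. Montgomery, \emph{Crossed products and Galois extensions of Hopf algebras}, Pacific J. Math. \textbf{137} (1989), 37--54.

\bibitem{BB} G. B\"ohm and T. Brzezi\'nski, \emph{Cleft extensions of Hopf algebroids}, Appl. Categ. Structures \textbf{14} (2006), 431--469; corrigendum, ibid. \textbf{17} (2009), 613--620.

\bibitem{BNS} G. B\"ohm, F. Nill and K. Szlach\'anyi, \emph{Weak Hopf algebras I. Integral theory and $C^*$-structure}, J. Algebra \textbf{221} (1999), 385--438.

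\bibitem{CG} S. Caenepeel and E. De Groot, \emph{Modules over weak entwining structures}, Contemp. Math. \textbf{267} (2000), 31--54.

\bibitem{DT} Y. Doi and M. Takeuchi, \emph{Cleft comodule algebras for a bialgebra}, Comm. Algebra \textbf{14} (1986), 801--817.

\bibitem{FGR} J. M. Fern\'andez Vilaboa, R. Gonz\'alez Rodr\'iguez and A. B. Rodr\'iguez Raposo, \emph{Preunits and weak crossed products}, J. Pure Appl. Algebra \textbf{213} (2009), 2244--2261.

\bibitem{GG} J. A. Guccione and J. J. Guccione, \emph{Comparison of two notions of weak crossed product}, arXiv:1908.10393.

\bibitem{GGV} J. A. Guccione, J. J. Guccione and C. Valqui, \emph{Cleft extensions of weak Hopf algebras}, arXiv:1811.02909; J. Algebra \textbf{547} (2020), 668--710.

\bibitem{HS} X. Han and P. Schauenburg, \emph{Cleft extensions for Hopf algebroids without antipodes}, arXiv:2608.14064.

\bibitem{Ra} A. B. Rodr\'iguez Raposo, \emph{Crossed products for weak Hopf algebras}, Comm. Algebra \textbf{37} (2009), 2274--2289.

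\end{thebibliography}

\end{document}
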